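\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\mc}{\mathcal}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\newcommand{\ndemi}{\frac{n}{2}}
\newcommand{\dvol}{{\rm dvol}}

\begin{document}

\title[Conformal harmonic forms without a parametrix]{Conformal harmonic forms and the Dirichlet problem at infinity, without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an odd dimensional Poincar\'e-Einstein manifold, the harmonic $k$-forms which are sufficiently regular up to the boundary are an extension of the kernel of the Branson-Gover operators $(L_k,G_k)$ by the relative cohomology. We give an elementary proof of this theorem of Aubry and Guillarmou. Orthogonal projections in $L^2$ and a first order system in the normal variable take the place of the pseudodifferential calculus. The argument also removes the additional H\"older hypothesis in degree $\ndemi-1$.
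\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold of even dimension $n$, with a conformal class $[h_0]$. In degrees $0<k<\ndemi$, harmonic forms depend on the choice of a metric in the class. Branson and Gover \cite{BG} found a conformally invariant substitute. For $0\le k<\ndemi$ they constructed differential operators
\[L_k^{\rm BG}:\Omega^k(M)\to\Omega^k(M),\qquad G_k^{\rm BG}:\Omega^k(M)\to\Omega^{k-1}(M)\]
on smooth forms, whose joint kernel
\[\mc{H}^k_L(M):=\ker(L_k^{\rm BG},G_k^{\rm BG})\]
is finite dimensional and depends only on $[h_0]$. Their definition is recalled in Section \ref{secBG}.

This space can also be seen from one dimension higher. Let $X$ be the interior of a smooth compact manifold $\bar X$ with boundary $M$. We call $(X,g)$ a \emph{Poincar\'e-Einstein manifold} with conformal infinity $(M,[h_0])$ if, on a collar $(0,x_0]_x\times M$,
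\[g=\frac{dx^2+h_x}{x^2},\qquad {\rm Ric}(g)+ng=O(x^\infty),\qquad h_x\sim\sum_{j\ge0}h^j_x\,(x^n\log x)^j .\]
Here the tensors $h_x^j$ on $M$ are smooth up to $x=0$, $h^0_0=h_0$, and the expansion may be differentiated term by term. The coefficient $h^1_0$ is the Fefferman-Graham obstruction tensor. When it vanishes, all the logarithmic terms do \cite{FG}, and $(X,g)$ is called \emph{smooth}.

Let $\Delta_k=d\delta_g+\delta_gd$ be the Laplacian on $k$-forms. For $k<\ndemi$, Mazzeo \cite{Ma} identified $\ker_{L^2}(\Delta_k)$ with the relative cohomology $H^k(\bar X,M)$. Aubry and Guillarmou \cite[Th.~1.1]{AG} then described the spaces
\[K^k_m(\bar X):=\{\omega\in C^m(\bar X,\Lambda^k(\bar X));\ \Delta_k\omega=0\}.\]
Our purpose is to give a simpler proof of their theorem, in the following form.

\begin{theo}\label{main}
Let $(X^{n+1},g)$ be an odd dimensional Poincar\'e-Einstein manifold with conformal infinity $(M,[h_0])$, and let $0\le k<\ndemi$. Put $m_k=n-2k+1$ if $k>0$, and $m_0=n$.\\
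\textbf{(i)} For $m<m_k$, the space $K^k_m(\bar X)$ is infinite dimensional.\\
\textbf{(ii)} The space $K^k_{m_k}(\bar X)$ is finite dimensional, and the sequence
\begin{equation}\label{exact}
0\longrightarrow H^k(\bar X,M)\xrightarrow{\ i\ }K^k_{m_k}(\bar X)\xrightarrow{\ r\ }\mc{H}^k_L(M)\longrightarrow0
\end{equation}
is exact, where $i$ takes the $L^2$ harmonic representative and $r$ is the pull-back to $M$.\\
\textbf{(iii)} The elements of $K^k_{m_k}(\bar X)$ are of class $C^{n-1,\alpha}$ on $\bar X$ for every $\alpha\in(0,1)$, so that $K^k_m(\bar X)=K^k_{m_k}(\bar X)$ for $m_k\le m\le n-1$. If the obstruction tensor vanishes, then $K^k_{m_k}(\bar X)=K^k_\infty(\bar X)$.
\end{theo}

For $k=\ndemi-1$, the statement in \cite{AG} concerns harmonic forms of class $C^{3,\alpha}$. By (iii) these make up the same space $K^k_{m_k}(\bar X)$ (when $n=2$ there is no obstruction tensor), so the H\"older hypothesis can be dropped. We do not revisit the other results of \cite{AG}, such as those on the operators $Q_k$.

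The proof in \cite{AG} rests on Mazzeo's parametrix for $\Delta_k$ \cite{Ma} and on the regularity theory for edge operators \cite{Ma2}. It also uses an expansion of $\Delta_k$ at the boundary and formal solutions to infinite order with logarithmic terms. None of these is needed here, because of three observations.

\begin{enumerate}
\item The closure of the exact forms in $L^2$ is invariant under diffeomorphisms of $\bar X$. The orthogonal projection onto it therefore preserves regularity along vector fields tangent to $M$ (Lemma \ref{proj}). Two such projections solve the Dirichlet problem, and Mazzeo's isomorphism is obtained on the way.
\item For coclosed forms, $\Delta_k\omega=0$ is a first order system in $x$, in which the metric appears only through one endomorphism. The boundary regularity is read off from this system, and $L_k,G_k$ are its two resonances.
\item The approximate solution can be taken exactly coclosed. The ambient formula of Branson and Gover then reduces to a power of the ambient Laplacian, and one computation identifies both operators.
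\end{enumerate}

We keep from \cite{AG} the plan of correcting an approximate solution by an $L^2$ form, the integration by parts which shows that regular harmonic forms are coclosed, and the use of the cone over $g$ together with the commutation formula of \cite{GJMS}. For functions, the interpretation of $L_0$ as an obstruction is due to Graham and Zworski \cite{GZ}. Gover, Latini and Waldron \cite{GLW} solved the coclosed equation formally by tractor calculus, and obtained $(L_k,G_k)$ as the obstruction to smoothness; see also Fischmann and Somberg \cite{FS} for Einstein boundaries. Proofs of Mazzeo's isomorphism without a parametrix were given by Yeganefar \cite{Ye} and Carron \cite{Ca}, and the integration along the collar in Lemma \ref{hodge} is in their spirit. Lemma \ref{proj} is a variant of Nirenberg's method of translations \cite{Ni}. Proving tangential regularity first and then integrating in $x$ is a familiar strategy, used for instance in \cite{AC}.

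Besides textbook material, we quote only the Fefferman-Graham expansion of the metric and the definition of the Branson-Gover operators.

\section{Poincar\'e-Einstein manifolds and the Maxwell system}

Throughout, $0\le k<\ndemi$ and
\[\ell:=\ndemi-k\ge1,\qquad N:=2\ell=n-2k,\qquad D_\lambda:=x\pl_x-\lambda .\]

\subsection{Poincar\'e-Einstein manifolds}

By \cite[Ch.~4]{FG},
\begin{equation}\label{FGexp}
h_x=h_0+x^2h_2+\dots+x^{n-2}h_{n-2}+O(x^n\log x),
\end{equation}
where the $h_{2j}$ are locally determined by $h_0$.

Let $f(x)$ be a family of sections of a bundle over $M$, smooth for $0<x\le x_0$, and let $y$ denote local coordinates on $M$. We write $f=O_*(x^s)$ if all the derivatives $(x\pl_x)^i\pl_y^\kappa f$ are $O(x^s)$. Fix $\alpha\in(0,1)$. For an integer $j\ge0$, we write $f\in\mc{C}^j$ if
\[f=f_0+xf_1+\dots+x^jf_j+O_*(x^{j+\alpha})\]
with $f_i$ smooth on $M$. Such a family is $C^{j,\alpha}$ up to $x=0$. The class $\mc{C}^j$ is stable under products and under differential operators on $M$. A subscript $i$ on a family will denote its Taylor coefficient of order $i$, with $f_{-1}=0$.

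Let $\mu=\mu(x)$ be the endomorphism of $\Lambda(M)$ such that
\[\cjg u,v\cjd_{h_x}\dvol_{h_x}=\cjg\mu u,v\cjd_{h_0}\dvol_{h_0}.\]
Set $\nu=\infty$ if $(X,g)$ is smooth, and $\nu=n-1$ otherwise. Then $\mu_0={\rm Id}$ and $\mu^{\pm1}\in\mc{C}^j$ for every integer $j\le\nu$. By \eqref{FGexp}, $\mu_j=0$ for odd $j<n$.

\subsection{The operators $d$ and $\delta_g$}

On the collar, a $p$-form is written $u=a+dx\wedge b$, where $a,b$ are families of forms on $M$. Its squared $L^2$ norm there is
\begin{equation}\label{norm}
\int\!\!\int_M x^{2p-n}\big(\cjg\mu a,a\cjd_{h_0}+\cjg\mu b,b\cjd_{h_0}\big)\,\dvol_{h_0}\frac{dx}{x}.
\end{equation}
Applied to a family, $d$ means the differential of $M$, and $\delta_0$ is its adjoint for $h_0$. We have $du=da+dx\wedge(\pl_xa-db)$. Taking the adjoint with respect to \eqref{norm} gives
\begin{equation}\label{delta}
\delta_gu=x\mu^{-1}\big(x\delta_0\mu a-D_{n-2p+1}\mu b\big)-x^2dx\wedge\mu^{-1}\delta_0\mu b .
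\end{equation}
The same formula in degree $p+1$ provides coclosed forms: if $a,\beta$ are families of $p$-forms with $D_{n-2p+1}\beta=x\mu a$, then
\begin{equation}\label{potential}
a+dx\wedge\mu^{-1}\delta_0\beta=\delta_g\big(-x^{-2}dx\wedge\mu^{-1}\beta\big).
\end{equation}

A $k$-form $\omega$ is harmonic and coclosed if and only if it solves the Maxwell system
\begin{equation}\label{maxwell}
\delta_g\omega=0,\qquad\delta_gd\omega=0 .
\end{equation}
Write $\omega=a+dx\wedge b$, and put $B:=\mu b$ and $E:=\mu(\pl_xa-db)$. By \eqref{delta} in degrees $k$ and $k+1$, a solution of \eqref{maxwell} satisfies
\begin{equation}\label{system}
D_{N+1}B=x\delta_0\mu a,\qquad D_{N-1}E=x\delta_0\mu\,da,\qquad\pl_xa=\mu^{-1}E+d\mu^{-1}B,
\end{equation}
together with $\delta_0E=0$.

\subsection{Indicial equations}\label{secind}

We need one fact about ordinary differential equations.

\begin{lem}\label{ode}
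Let $\lambda\ge0$ be an integer, let $f\in\mc{C}^j$, and let $u$ be a solution of $D_\lambda u=f$ which is smooth for $x>0$. If $\lambda>j$, or if $\lambda\le j$ and $f_\lambda=0$, then $u\in\mc{C}^j$. In particular, $\pl_xu\in\mc{C}^j$ implies $u\in\mc{C}^{j+1}$.
\end{lem}

\begin{proof}
Write $f=\sum_{i\le j}x^if_i+e$ with $e=O_*(x^{j+\alpha})$. Take $c=0$ if $\lambda\le j$, and $c=x_0$ if $\lambda>j$. Then
\[u=\sum_{i\le j,\ i\ne\lambda}\frac{x^if_i}{i-\lambda}+x^\lambda\int_c^xs^{-\lambda-1}e(s)\,ds+x^\lambda v,\]
where $v$ is independent of $x$, and smooth because $u(x_0)$ is. The middle term is $O_*(x^{j+\alpha})$. For the last assertion take $\lambda=0$ and $f=x\pl_xu$.
\end{proof}

On Taylor coefficients, the system \eqref{system} reads
\begin{align}
(j-N-1)B_j&=\delta_0(\mu a)_{j-1},\label{R1}\\
(j-N+1)E_j&=\delta_0(\mu\,da)_{j-1},\label{R2}\\
(j+1)a_{j+1}&=(\mu^{-1}E)_j+d(\mu^{-1}B)_j.\label{R3}
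\end{align}
Start from $a_0=\omega_0\in\Omega^k(M)$. For $j=0,\dots,N-2$ these relations determine $B_j$, $E_j$ and $a_{j+1}$ in turn, and then \eqref{R1} determines $B_{N-1}$ and $B_N$. All these coefficients are differential operators applied to $\omega_0$. By induction, $a_j=0$ for odd $j$ and $B_j=E_j=0$ for even $j$.

With these coefficients, form the polynomials
\[A:=\sum_{j<N}(\mu a)_jx^j,\qquad\beta:=\sum_{j<N}\frac{(\mu a)_j}{j-N}\,x^{j+1},\]
which are respectively even and odd, and satisfy $D_{N+1}\beta=xA$. Our \emph{approximate solution} is
\begin{equation}\label{model}
\omega^\circ:=a^\circ+dx\wedge b^\circ,\qquad a^\circ:=\mu^{-1}A,\quad b^\circ:=\mu^{-1}\delta_0\beta .
\end{equation}
It is exactly coclosed on the collar, by \eqref{potential}. Let $B^\circ,E^\circ$ be the corresponding families $B,E$. By construction, the Taylor coefficients $a^\circ_j$ for $j\le N-1$, $B^\circ_j$ for $j\le N$ and $E^\circ_j$ for $j\le N-2$ are those just computed.

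\section{The absolute Dirichlet problem}

\begin{prop}\label{dirichlet}
For every $\omega_0\in\Omega^k(M)$, the system \eqref{maxwell} has a smooth solution $\omega$ on $X$ whose tangential part is $a=\omega_0+O_*(x)$.
\end{prop}

The proof uses two lemmas on $L^2$ forms.

\subsection{Projections in $L^2$}

Let $\mc{V}$ be the space of smooth vector fields on $\bar X$ which are tangent to $M$. Let $\mc{A}^p$ be the space of $p$-forms $u$ such that $u$ and all the iterated Lie derivatives $\mc{L}_{Y_1}\cdots\mc{L}_{Y_j}u$, $Y_i\in\mc{V}$, are in $L^2(X,g)$. Such forms are smooth on $X$. Near $M$, the condition means that all the derivatives $(x\pl_x)^i\pl_y^\kappa$ of the components $a,b$ belong to $x^{\ndemi-p}L^2(dy\,dx/x)$. For a smooth form on $X$, Sobolev embedding in the coordinates $(\log x,y)$ thus gives
\begin{equation}\label{sobolev}
a,b=O_*(x^s)\text{ for some }s>\ndemi-p\ \Longrightarrow\ u\in\mc{A}^p\ \Longrightarrow\ a,b=O_*(x^{\ndemi-p}).
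\end{equation}

Write $\Omega^p_c$ for the smooth $p$-forms with compact support in $X$. Let $W^p$ be the $L^2$ closure of $d\Omega_c^{p-1}$, and let $Z^p\supset W^p$ be the space of closed $L^2$ forms. Denote by $P$ and $P_Z$ the orthogonal projections onto these spaces. The range of $1-P$ consists of the coclosed $L^2$ forms. Since $g$ is complete, $L^2$ harmonic forms are closed and coclosed \cite[\S35]{dR}. Hence $P_Z-P$ is the orthogonal projection onto $\ker_{L^2}(\Delta_p)$.

\begin{lem}\label{proj}
The projections $P$ and $P_Z$ map $\mc{A}^p$ to itself.
\end{lem}

\begin{proof}
Let $Y_1,\dots,Y_j\in\mc{V}$ and, for $t\in\mathbb{R}^j$ near $0$, let $\phi_t$ be the composition of their flows at times $t_1,\dots,t_j$. These are diffeomorphisms of $\bar X$. The function $\phi_t^*x/x$ is smooth and positive up to $M$, and $x^2g=O_*(1)$. So the $L^2$ product of $\phi_t^*g$ is $\cjg S_t\,\cdot,\cdot\cjd_{L^2(g)}$, where $S_t$ is a bundle endomorphism depending smoothly on $t$ in the supremum norm, and $S_0={\rm Id}$. In particular $\phi_t^*$ is an automorphism of $L^2$, bounded uniformly in $t$. It commutes with $d$, so it preserves $W^p$.

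Let $u\in\mc{A}^p$. Every $t$-derivative of $\phi_t^*u$ is bounded in $L^2$, so $t\mapsto\phi_t^*u$ is smooth with values in $L^2$. The form $\phi_t^*Pu$ lies in $W^p$, and $\phi_t^*(u-Pu)$ is orthogonal to $W^p$ for the metric $\phi_t^*g$. This means that $PS_t\phi_t^*(u-Pu)=0$, that is
\[\phi_t^*Pu=\big(PS_t|_{W^p}\big)^{-1}PS_t\,\phi_t^*u .\]
The right hand side is smooth in $t$ with values in $L^2$. Applying $\pl_{t_1}\cdots\pl_{t_j}$ at $t=0$ shows that the iterated Lie derivative of $Pu$ is in $L^2$. The same argument applies to $Z^p$.
\end{proof}

We identify $H^p(\bar X,M)$ with the compactly supported cohomology $H^p_c(X)$.

\begin{lem}\label{hodge}
Let $p\le\ndemi$.\\
\textbf{(i)} Every $u\in\mc{A}^p\cap W^p$ equals $dv$ for some $v\in\mc{A}^{p-1}$. If $u$ has compact support, $v$ can be chosen with compact support.\\
\textbf{(ii)} We have $\ker_{L^2}(\Delta_p)\subset\mc{A}^p$, and $[u]\mapsto(1-P)u$ is an isomorphism from $H^p_c(X)$ onto $\ker_{L^2}(\Delta_p)$.
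\end{lem}

\begin{proof}
Let $\chi(x)$ be a cut-off function supported in $[0,x_0)$ and equal to $1$ near $0$. For $u=a+dx\wedge b$, set
\[Iu:=\int_0^xb(s)\,ds=x\int_0^1b(sx)\,ds,\qquad Ru:=(1-\chi)u-d\chi\wedge Iu .\]
Since $p\le\ndemi$, the dilations $b(x)\mapsto b(sx)$, $0<s\le1$, are contractions of $x^{\ndemi-p}L^2(dy\,dx/x)$. They commute with $x\pl_x$ and $\pl_y$. Therefore $\chi I$ is bounded on $L^2$ and maps $\mc{A}^p$ to $\mc{A}^{p-1}$. The operator $R$ is bounded on $L^2$ too, and $Ru$ is supported in a fixed compact subset of $X$.

If $u\in\mc{A}^p$ is closed, then $\pl_xa=db$. The family $a-d\int_0^xb$ is then independent of $x$ and lies in $L^2(dy\,dx/x)$, so it vanishes. Thus $u=d(Iu)$ on the collar, and
\begin{equation}\label{homotopy}
u=d(\chi Iu)+Ru,\qquad Ru\in\Omega^p_c\cap\ker d .
\end{equation}
Note that $\chi Iu$ has compact support in $X$ if $u$ has.

(i) Write $u=\lim d\varphi_j$ in $L^2$, with $\varphi_j\in\Omega_c^{p-1}$. By \eqref{homotopy}, $Rd\varphi_j\in d\Omega_c^{p-1}$, so $Rd\varphi_j$ is orthogonal to every smooth coclosed form on $X$, square integrable or not. As the supports stay in a fixed compact set, the same holds for the limit $Ru$. By Poincar\'e duality, $Ru\in d\Omega_c^{p-1}$, and \eqref{homotopy} gives the claim.

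(ii) By Lemma \ref{proj}, the map takes its values in $\mc{A}^p\cap\ker_{L^2}(\Delta_p)$, and by (i) it is injective. Let $u$ belong to this intersection. The form $v=\chi Iu$ and its differential are in $L^2$, and $|d\chi(x/\epsilon)|_g$ is bounded uniformly in $\epsilon$. Hence $dv=\lim_{\epsilon\to0}d\big((1-\chi(x/\epsilon))v\big)$ lies in $W^p$, and \eqref{homotopy} gives $u=(1-P)Ru$. So $\mc{A}^p\cap\ker_{L^2}(\Delta_p)$ is isomorphic to $H^p_c(X)$, and has finite dimension. By Lemma \ref{proj} it contains $(P_Z-P)\Omega_c^p$, which is dense in $\ker_{L^2}(\Delta_p)$. It is therefore the whole kernel.
\end{proof}

\subsection{Proof of Proposition \ref{dirichlet}}

Let $\omega^\circ$ be the form \eqref{model}. We first approximate $d\omega^\circ$ by a coclosed form. Let $\gamma$ be the solution of $D_{N-1}\gamma=x\mu\,da^\circ$ with $\gamma(x_0)=0$, and set
\[F:=da^\circ+dx\wedge\mu^{-1}\delta_0\gamma .\]
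Both $\omega^\circ$ and $F$ are of the form \eqref{potential}. Multiplying their potentials by $\chi$, we obtain coclosed forms on $X$ which are unchanged near $M$, and we keep the same names for them.

By Lemma \ref{ode}, $\gamma\in\mc{C}^{N-2}$. The family $E^\circ$ is in $\mc{C}^{N-2}$ as well, and by \eqref{R2} it has the same Taylor coefficients as $\delta_0\gamma$ up to order $N-2$. Near $M$ we thus have
\[d\omega^\circ-F=dx\wedge\mu^{-1}(E^\circ-\delta_0\gamma)=O_*(x^{N-2+\alpha}).\]
Since $N-2+\alpha>\ell-1=\ndemi-(k+1)$, this form is in $\mc{A}^{k+1}$ by \eqref{sobolev}. Lemmas \ref{proj} and \ref{hodge} provide $v\in\mc{A}^k$ with $dv=P(d\omega^\circ-F)$. Put
\[\omega:=\omega^\circ-(1-P)v .\]
This form is coclosed. As $Pv$ is closed, we also have
\[d\omega=d\omega^\circ-dv=F+(1-P)(d\omega^\circ-F),\]
which is coclosed. Finally $(1-P)v\in\mc{A}^k$ by Lemma \ref{proj}, so its components are $O_*(x^\ell)$ by \eqref{sobolev}. Hence $a=\omega_0+O_*(x)$.
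\qed

\section{The operators $L_k$ and $G_k$}

\subsection{Definitions and principal parts}

\begin{defi}
For $\omega_0\in\Omega^k(M)$, with $\omega^\circ$ given by \eqref{model}, we set
\[L_k\omega_0:=\delta_0(\mu\,da^\circ)_{N-2},\qquad G_k\omega_0:=\delta_0E^\circ_{N-1}\ \text{ if }k>0,\qquad G_0:=0.\]
\end{defi}

These are differential operators. They involve only the coefficients $\mu_j$ with $j\le n-2$, because $N\le n-2$ when $k>0$.

\begin{lem}\label{elliptic}
The distributions $\omega_0$ with $L_k\omega_0=0$ and $G_k\omega_0=0$ are smooth and form a finite dimensional space.
\end{lem}

\begin{proof}
By induction, $a^\circ_j$, $B^\circ_j$ and $E^\circ_{j-1}$ are of order at most $j$ in $\omega_0$, and the $\mu_i$ with $i>0$ contribute only to their lower order terms. To find the principal parts we may therefore put $\mu={\rm Id}$. Then $a_N^\circ=0$ and, for $1\le j\le N-2$,
\[(j+1)a^\circ_{j+1}=\Big(\frac{\delta_0d}{j-N+1}+\frac{d\delta_0}{j-N-1}\Big)a^\circ_{j-1}.\]
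Moreover $L_k\omega_0=\delta_0da^\circ_{N-2}$ and $G_k\omega_0=-\delta_0dB^\circ_{N-1}=\frac12\delta_0d\delta_0a^\circ_{N-2}$. So $L_k$ and $G_k$ have principal parts $c(\delta_0d)^\ell$ and $c'(\delta_0d)^\ell\delta_0$, with nonzero constants $c,c'$. The operator $c^{-1}\delta_0dL_k+c'^{-1}dG_k$ has principal part $(\delta_0d+d\delta_0)^{\ell+1}$, and is elliptic.
\end{proof}

\subsection{Boundary regularity}

The next lemma shows that $L_k$ and $G_k$ obstruct regularity. The boundary value is not assumed to be smooth, and the identities hold in the sense of distributions on $M$.

\begin{lem}\label{taylor}
Let $\omega\in C^m(\bar X,\Lambda^k(\bar X))$ solve \eqref{maxwell}, where $1\le m\le n-1$, or $m=n$ and $k=0$. Let $\omega_0=a_0$ be its pull-back to $M$.\\
\textbf{(i)} We have $a_j=a_j^\circ$ and $b_j=b_j^\circ$ for $j\le\min(m,N-1)$. In particular these coefficients vanish if $\omega_0=0$.\\
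\textbf{(ii)} If $m\ge N$, then $L_k\omega_0=0$. If moreover $k>0$, then $G_k\omega_0=-N\delta_0(\mu a)_N$.\\
\textbf{(iii)} If $m\ge N+1$, then $G_k\omega_0=0$.
\end{lem}

\begin{proof}
The families $a,B$ are $C^m$ and $E$ is $C^{m-1}$. Pair \eqref{system} with a test form on $M$, and recall that $x\pl_xf=\sum_{j\le q}jf_jx^j+o(x^q)$ when $f$ is $C^q$. We obtain \eqref{R1} for $j\le m$, and \eqref{R2}, \eqref{R3} and $\delta_0E_j=0$ for $j\le m-1$. This gives (i).

Let $m\ge N$. Then \eqref{R2} with $j=N-1$ says that $L_k\omega_0=0$. If $k>0$, put $v=a_N-a_N^\circ$. From (i) and the definition of $E$, we get $E_{N-1}=E^\circ_{N-1}+Nv$. Since $(\mu a^\circ)_N=0$, we also get $(\mu a)_N=v$. So $\delta_0E_{N-1}=0$ is the second identity of (ii). Finally (iii) follows from (ii) and from \eqref{R1} with $j=N+1$.
\end{proof}

There are no other obstructions.

\begin{prop}\label{regularity}
Let $\omega$ be a smooth solution of \eqref{maxwell} on $X$ with $a=\omega_0+O_*(x)$, where $\omega_0\in\Omega^k(M)$. Then $\omega$ is $C^{N-1}$ on $\bar X$. If $L_k\omega_0=0$ and $G_k\omega_0=0$, then $\omega$ is $C^{n-1,\alpha}$ on $\bar X$. In this case it is $C^{n,\alpha}$ if $k=0$, and $C^\infty$ if $(X,g)$ is smooth.
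\end{prop}

\begin{proof}
We use induction, starting from $a\in\mc{C}^0$. Suppose that $a\in\mc{C}^j$ with $j\le\nu$. The right hand sides of the first two equations in \eqref{system} are then in $\mc{C}^j$. By Lemma \ref{ode},
\begin{align*}
&E\in\mc{C}^j\quad\text{if } j<N-1\ \text{ or }\ \delta_0(\mu\,da)_{N-2}=0,\\
&B\in\mc{C}^j\quad\text{if } j<N+1\ \text{ or }\ \delta_0(\mu a)_N=0 .
\end{align*}
When both hold, the third equation gives $a\in\mc{C}^{j+1}$.

With no assumption on $\omega_0$ we reach $a,B\in\mc{C}^{N-1}$, which is the first claim. Lemma \ref{taylor}(i) then gives $\delta_0(\mu\,da)_{N-2}=L_k\omega_0$. If this vanishes, the condition for $E$ holds at every step. If $k=0$ there is no condition for $B=0$. If $k>0$ we reach $a,B\in\mc{C}^N$, and Lemma \ref{taylor}(ii) gives $\delta_0(\mu a)_N=-G_k\omega_0/N$. If this vanishes too, the condition for $B$ holds at every step.

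Under the two assumptions, $B\in\mc{C}^j$ and $a\in\mc{C}^{j+1}$ for every integer $j\le\nu$. The remaining claims follow.
\end{proof}

\section{Relation with the Branson-Gover operators}\label{secBG}

Put $\rho=x^2/2$. By \cite[Ch.~2--4]{FG}, an ambient metric for $h_0$ can be written
\[\til h=-2\rho\,dt^2-2t\,dt\,d\rho+t^2h^{\rm ev}\qquad\text{on }(0,\infty)_t\times(-\epsilon,\epsilon)_\rho\times M,\]
where $h^{\rm ev}$ is a family of metrics on $M$ which is smooth in $\rho$ and has the same expansion \eqref{FGexp} as $h_x$. Let $\til\nabla$, $\til\delta$ and $\til\Delta=d\til\delta+\til\delta d$ be the connection, the codifferential and the Laplacian of $\til h$. Let
\[T=t\pl_t,\qquad Q=\til h(T,T)=-2\rho t^2,\qquad\mc{Q}=\{\rho=0\}.\]
Then $\til\nabla T={\rm Id}$, the gradient of $Q$ is $2T$, and $\mc{L}_T=\til\nabla_T+k$ on $k$-forms.

We recall the definition from \cite[Prop.~4.3, Prop.~4.4, Th.~4.5]{BG}, in the notation of \cite[\S6]{AG}. Given $\omega_0\in\Omega^k(M)$, let $V$ be a smooth ambient $k$-form with $\mc{L}_TV=0$ whose pull-back to $\mc{Q}$ is that of $\omega_0$. Then
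\begin{equation}\label{defBG}
\mathbf{L}_k\omega_0:=\Big[i_T\Big(d\,(n+2\til\nabla_T-2)+\tfrac12dQ\wedge\til\Delta\Big)\til\Delta^\ell V\Big]\Big|_{\mc{Q}}
\end{equation}
does not depend on $V$. It has no $dt$ component, and at $t=1$ it equals $L_k^{\rm BG}\omega_0-d\rho\wedge G_k^{\rm BG}\omega_0$. The normalization of these two operators plays no role for $\mc{H}_L^k(M)$.

\begin{prop}\label{identify}
We have $L_k^{\rm BG}=c_\ell L_k$ and $G_k^{\rm BG}=c_\ell G_k$, with $c_\ell=(-1)^{\ell-1}4^\ell(\ell-1)!(\ell+1)!$. In particular $\mc{H}^k_L(M)=\ker(L_k,G_k)$.
\end{prop}

\begin{proof}
Replacing $h_x$ by $h^{\rm ev}$ does not change $L_k$ or $G_k$, so we assume that the two families agree. Since $A$ is even and $\beta$ is odd, $\omega^\circ$ is then a smooth form in the variables $(\rho,y)$. By \eqref{delta},
\[\delta_gd\omega^\circ=x\mu^{-1}\big(x\delta_0\mu\,da^\circ-D_{N-1}E^\circ\big)-x^2dx\wedge\mu^{-1}\delta_0E^\circ .\]
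By \eqref{R2}, the bracket and $\delta_0E^\circ$ are both $O(x^{N-1})$. They are odd in $x$, and their coefficients of order $N-1$ are $L_k\omega_0$ and $G_k\omega_0$. Hence
\begin{equation}\label{error}
\delta_gd\omega^\circ=x^N\big(L_k\omega_0-d\rho\wedge G_k\omega_0+O(\rho)\big),
\end{equation}
where the last factor is smooth in $(\rho,y)$.

Let $V$ be the pull-back of $\omega^\circ$ to the ambient space. It suffices to compute in $\rho\ge0$. For $\rho>0$ and $s=xt$, we have $\til h=-ds^2+s^2g$ and $Q=-s^2$. On this cone, $\til\delta$ acts as $s^{-2}\delta_g$ on forms pulled back from the collar. So $\mc{L}_TV=0$, $i_TV=0$, $\til\delta V=0$, and by \eqref{error}
\[\til\Delta V=(-Q)^{\ell-1}\Theta,\qquad\Theta=t^{-N}\big(L_k\omega_0-d\rho\wedge G_k\omega_0+O(\rho)\big).\]
Here $\til\nabla_T\Theta=-(\ndemi+\ell)\Theta$. For any form $\Psi$ with this homogeneity, the Leibniz rule gives, as in \cite{GJMS},
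\begin{align*}
\til\Delta(Q^j\Psi)&=Q^j\til\Delta\Psi-2jQ^{j-1}(n+2j+2\til\nabla_T)\Psi\\
&=Q^{j-1}\big(4j(\ell-j)\Psi+Q\til\Delta\Psi\big).
\end{align*}
We apply this for $j=\ell-1,\dots,1$. The form $U:=\til\Delta^\ell V$ therefore satisfies
\[U=(-4)^{\ell-1}((\ell-1)!)^2\,\Theta\qquad\text{along }\mc{Q}.\]

Next, $\til\Delta$ preserves the homogeneous forms $\Psi$ with $\til\delta\Psi=0$ and $i_T\Psi=0$. Indeed $i_T$ anticommutes with $\til\delta$, because $T$ is a gradient, so that
\[i_T\til\Delta\Psi=-\til\delta\,i_Td\Psi=-\til\delta\mc{L}_T\Psi=0.\]
Thus $i_TU=0$ and $i_T\til\Delta U=0$. The second term of \eqref{defBG} is then $Q\til\Delta U$, which vanishes along $\mc{Q}$. In the first term, $(n+2\til\nabla_T-2)U=-(N+2)U$ and $i_TdU=\mc{L}_TU=-NU$. We conclude that $\mathbf{L}_k\omega_0=N(N+2)U=c_\ell\Theta$ along $\mc{Q}$.
\end{proof}

\section{Proof of the main result}

It remains to see that the forms in Theorem \ref{main}(ii) solve the Maxwell system.

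\begin{lem}\label{coclosed}
Every $\omega\in K^k_{m_k}(\bar X)$ is coclosed.
\end{lem}

\begin{proof}
We may assume $k>0$, so that $\omega$ is $C^{N+1}$ and $N+1\le n-1$. The form $u=\delta_g\omega$ solves \eqref{maxwell} in degree $k-1$, where $N$ is replaced by $N+2$. By \eqref{delta}, $u=xw$ near $M$, with $w$ of class $C^N$ and $w|_{x=0}=(N+1)b_0$. Lemma \ref{taylor}(i), applied to $u$ with $m=N$, gives $u=o(x^N)$. As $w$ is $C^N$, it follows that $w=O(x^N)$. Thus
\[u=O(x^{N+1}),\qquad b=O(x).\]
Since $N+1>\ell+1$, the harmonic form $u$ is in $L^2$ by \eqref{norm}, and so it is closed. Let $u^{(t)}$ be its tangential part. Integrating $\cjg u,\delta_g\omega\cjd_g$ by parts, we get
\[\int_{x\ge\epsilon}|u|_g^2\,\dvol_g=\epsilon^{-N-1}\Big|\int_M\cjg u^{(t)}(\epsilon),B(\epsilon)\cjd_{h_0}\dvol_{h_0}\Big|=O(\epsilon).\]
Hence $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
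We begin with (ii) and (iii). Call a form \emph{regular} if it has the regularity given by the last two sentences of Proposition \ref{regularity}, for every $\alpha\in(0,1)$. A regular harmonic $k$-form belongs to $K^k_{m_k}(\bar X)$.

By Lemma \ref{hodge}(ii), $i$ is an isomorphism from $H^k(\bar X,M)$ onto $\ker_{L^2}(\Delta_k)\subset\mc{A}^k$. The elements of this kernel solve \eqref{maxwell}, and have $a=O_*(x)$ by \eqref{sobolev}. By Proposition \ref{regularity} they are regular. So $i$ maps injectively into $K^k_{m_k}(\bar X)$, and $r\circ i=0$.

Let $\omega\in K^k_{m_k}(\bar X)$ and $\omega_0=r(\omega)$. By Lemma \ref{coclosed}, $\omega$ solves \eqref{maxwell}, and Lemma \ref{taylor} gives $L_k\omega_0=0$ and $G_k\omega_0=0$. By Lemma \ref{elliptic}, $\omega_0$ is smooth, and by Proposition \ref{identify} it lies in $\mc{H}^k_L(M)$. If $\omega_0=0$, then $\omega=O(x^N)$ by Lemma \ref{taylor}(i). Since $N>\ell$, $\omega$ is then in $L^2$. Thus $\ker r={\rm Im}\,i$.

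Conversely, by Propositions \ref{dirichlet}, \ref{regularity} and \ref{identify}, every element of $\mc{H}^k_L(M)$ is the pull-back of a regular harmonic form. So \eqref{exact} is exact, and its middle term is finite dimensional by Lemma \ref{elliptic}. This term is spanned by the regular forms just constructed and by ${\rm Im}\,i$, which proves (iii).

We turn to (i). If $k=0$, Propositions \ref{dirichlet} and \ref{regularity} show that every smooth function on $M$ is the boundary value of an element of $K^0_{n-1}(\bar X)$. If $k>0$, apply the same propositions in degree $k-1$. Every $\varphi\in\Omega^{k-1}(M)$ is then the pull-back of a harmonic form $\eta$ of class $C^{N+1}$ on $\bar X$. The form $d\eta$ lies in $K^k_N(\bar X)$ and has pull-back $d\varphi$, and $d\Omega^{k-1}(M)$ is infinite dimensional. In both cases $K^k_{m_k-1}(\bar X)$ is infinite dimensional, and so is $K^k_m(\bar X)$ for every $m<m_k$.
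\end{proof}

\end{document}
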